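\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exams}[thm]{Examples}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ctx}[thm]{Context}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{concl}[thm]{Conclusion}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Des}{\mathcal{D}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\pbar}{\overline{p}}

\title{Nonconvergence in Random Steiner Systems\\ and Latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Context}

The structures in this paper are finite Steiner systems and Latin squares,
chosen uniformly at random. We use extensions of dimension $0$, as in the paper of Baldwin and
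Shelah \cite{BS}. Glebskii et al.\
\cite{GKLT} and Fagin \cite{Fagin} proved the first order zero-one law for
random relational structures. Compton, Henson and Shelah \cite{CHS} showed that
for a random binary operation the probability of a sentence need not even
converge. Shelah and Spencer \cite{SS} found the same phenomenon in random
graphs with edge probability $n^{-\alpha}$ at rational $\alpha$. All these
structures are made from independent choices, and a random Latin square or
Steiner triple system is not. To our knowledge it has been open whether either
obeys a convergence law. We show that neither does, and that the law fails for
the Steiner systems $S(t,k,n)$ for every fixed $2\le t<k$.

The closest work on random designs that we know concerns particular properties.
Kwan \cite{Kwan} compared a random Steiner triple system with the triangle
removal process. Kwan, Sah, Sawhney and Simkin \cite{KSSS} counted small
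substructures of random Latin squares. The conjectured Poisson law for
subsquares of order three (see \cite{MW,KSSS}) would rule out a zero-one law,
but it is compatible with convergence. Barbina and Casanovas \cite{BC} studied
the infinite generic Steiner triple system.

Our coding resembles the argument in \cite{BS} for the dimensional order
property. By joining small pieces in series one builds an extension of relative
dimension $0$ over a base of fixed size. The numbers of copies of this extension
over different bases can be chosen independently, and so they can code a graph.
In the generic structures of \cite{BS} a primitive extension of dimension $0$
has infinitely many copies, and the finite cover property fails. We show that in
a random design the numbers of copies can still be prescribed, but now as
\emph{finite} numbers. This makes second order logic on small sets available to
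first order sentences. The passage from there to nonconvergence follows the
pattern of \cite{CHS,SS}. Finite multiplicities were used in a similar way for
infinite generic structures in \cite{BL,EW}.

Section~\ref{coding} deduces the main theorem from a coding property.
Sections~\ref{entropy} and~\ref{dimzero} concern an arbitrary family of designs
which is not exponentially small. Section~\ref{define} returns to the uniform
measure and proves the coding property. The only result about designs that we
quote is their approximate number, Fact~\ref{count}.

\begin{exams}\label{examples}
We treat two cases together. Each has a set $V$ of points, three subsets
$V_0,V_1,V_2$ of size $n$, a collection of $t$-sets called \emph{cells}, and a
collection of $k$-sets called \emph{candidates}.
\begin{enumerate}
\item \emph{Steiner systems.} Fix $2\le t<k$. Let
$V=V_0=V_1=V_2=\{1,\dots,n\}$. All $t$-sets are cells and all $k$-sets are
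candidates.
\item \emph{Latin squares.} Let $t=2$ and $k=3$, and let $V$ be the disjoint
union of $V_0,V_1,V_2$ (rows, columns and symbols). The cells and candidates are
the pairs and triples with at most one point in each $V_i$.
\end{enumerate}
\end{exams}

\begin{nota}
A \emph{packing} is a set of candidates, called its \emph{blocks}, such that each
cell lies in at most one block. It is a \emph{design} if each cell lies in
exactly one block. Let $\Des_n$ be the set of designs, and call $n\ge k$
\emph{admissible} if $\Des_n\neq\emptyset$. Write $N$ for the number of cells,
$D$ for the number of candidates containing a given cell, and $q=\binom kt$.
Thus $N=\Theta(n^t)$ and $D=\Theta(n^{k-t})$. There are $ND/q$ candidates, and a
design has $N/q$ blocks. Logarithms are natural.

We regard a design as a structure on $V$ with a $k$-ary relation which holds of
the enumerations of blocks. For Latin squares we add predicates for the $V_i$.
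All formulas are first order. By splitting each quantifier into three cases, a
sentence about Latin squares translates into an equivalent one about the
corresponding quasigroups on $\{1,\dots,n\}$.
\end{nota}

\begin{fact}\label{count}
There are infinitely many admissible $n$, and as $n$ tends to infinity through
them,
$$\log|\Des_n|=\frac Nq\bigl(\log D-q+1+o(1)\bigr).$$
For Steiner systems this is due to Keevash \cite[Section 6]{Keevash}. For Latin
squares see \cite[Chapter 17]{vLW}.
\end{fact}

\begin{thm}\label{main}
In either case of Examples~\ref{examples}, let $X_n$ be uniformly distributed on
$\Des_n$.
\begin{enumerate}
\item For every infinite computable set $I$ of admissible orders there is a
sentence $\phi$ with
$$\liminf_{n\in I}\Pr(X_n\models\phi)=0,\qquad
\limsup_{n\in I}\Pr(X_n\models\phi)=1.$$
\item No computable set contains all sentences whose probability tends to $1$
and omits all sentences which are false in every design.
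\end{enumerate}
Both statements hold more generally if $X_n$ takes each value in $\Des_n$ with
probability at most $|V|!/|\Des_n|$.
\end{thm}

The last clause covers the uniform measure on isomorphism types of Steiner
systems or of quasigroups. It also covers random loops, since the Latin squares
with a prescribed first row and column form a fraction $1/(n!(n-1)!)$ of
$\Des_n$.

\section{Coding and Nonconvergence}\label{coding}

An \emph{instance} of a formula is the result of giving values to its parameter
variables $\pbar$.

\begin{defn}
Let $\nu(x;\pbar)$ and $\eta(x,y;\pbar)$ be formulas, where $\nu$ implies
$x\in V_0$. A design is \emph{$r$-coding} if the following hold.
\begin{enumerate}
\item For each $m\le r$, some instance of $\nu$ has exactly $m$ solutions.
\item For each $A\subseteq V_0$ with $|A|\le r$ and each $E\subseteq A^2$, some
instance of $\eta$ defines a relation whose restriction to $A$ is $E$.
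\end{enumerate}
\end{defn}

\begin{defn}
A property of designs holds \emph{overwhelmingly} if, for some $c>0$ and all
large admissible $n$, it fails for at most $e^{-cN}|\Des_n|$ designs.
\end{defn}

The next theorem is proved at the end of Section~\ref{define}. Here we show that
it implies Theorem~\ref{main}.

\begin{thm}\label{code}
There are formulas $\nu$ and $\eta$ such that, for every $r$, the property of
being $r$-coding holds overwhelmingly.
\end{thm}

We need a standard consequence of Trakhtenbrot's coding of computations.

\begin{lemm}\label{spectra}
Let $g$ be computable and nondecreasing. There are positive integers
$r_0<r_1<\cdots$ with $r_{i+1}>g(r_i)$, and sentences $\chi_0,\chi_1$ in a finite
vocabulary of binary relations, such that the sizes of the finite models of
$\chi_e$ are exactly the $r_i$ with $i\equiv e\pmod 2$.
\end{lemm}

\begin{proof}
Take a multitape machine which, given $m$ in unary, writes $g(m^2)+2m$ in unary.
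Let it also print one mark per step on a separate tape. Its running time
$\tau(m)$ satisfies $\tau(m)>g(m^2)$ and $\tau(m)\ge2m$. Now run it repeatedly,
starting from some $m_0$. After each run, clear the work tapes and use the marks
as the next input; this takes $O(\tau(m))$ more steps. The inputs satisfy
$m_{i+1}=\tau(m_i)$. The time $r_i$ at which $m_i$ is in place satisfies
$m_i\le r_i\le Km_i$, with $K$ independent of $m_0$. Choose $m_0\ge K$. Then
$r_{i+1}\ge m_{i+1}>g(m_i^2)\ge g(r_i)$.

Arrange that the machine is in a special state $\sigma_e$ exactly at the times
$r_i$ with $i\equiv e\pmod 2$. Let $\chi_e$ say that the universe is linearly
ordered, and that certain binary relations, read as relations between times and
tape positions, describe an initial part of the run which ends in state
$\sigma_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a sentence $\chi$ in a finite binary vocabulary, call a nonempty set $P$
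\emph{$\chi$-certified} if it is defined by an instance of $\nu$ and some
instances of $\eta$, restricted to $P$, make it a model of $\chi$. For sets
$P,P'$ defined by instances of $\nu$, write $P\prec P'$ if some instance of
$\eta$ meets $P\times P'$ in the graph of an injection from $P$ to $P'$ which is
not onto. Both are first order conditions on the parameters.

(1) Let $g(0)=0$. For $r\ge1$ let $g(r)$ be the least $n\in I$ with $n>g(r-1)$
such that the fraction of $\Des_n$ which is not $2r$-coding is less than
$1/(r\,|V|!)$. Such an $n$ exists by Theorem~\ref{code}, because
$\log|V|!=o(N)$. The function $g$ is computable by exhaustive search. Apply
Lemma~\ref{spectra}, and call a set \emph{certified} if it is $\chi_0$-certified
or $\chi_1$-certified. Let $\phi$ say:
\begin{quote}
there is a $\chi_0$-certified $P$ such that no certified $P'$ has $P\prec P'$.
\end{quote}
Let $n=g(r_i)$. With probability at least $1-1/r_i$ the design $X_n$ is
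$2r_i$-coding; suppose that it is. A certified set has at most $n<r_{i+1}$
elements, so its size is one of $r_0,\dots,r_i$. By the coding property there is
a certified set of size $r_i$, and certified sets satisfy $P\prec P'$ exactly
when $|P|<|P'|$. So $\phi$ holds if and only if $i$ is even.

(2) For a sentence $\chi$ with one binary relation, let $\chi^*$ say that some
set is $\chi$-certified. If $\chi$ has a finite model then $\chi^*$ holds
overwhelmingly, so its probability tends to $1$. If $\chi$ has no model then
$\chi^*$ is false in every structure. By Trakhtenbrot's theorem \cite{Trakh}, no
computable set separates the finitely satisfiable $\chi$ from the unsatisfiable
ones.
\end{proof}

\section{Adding One Block}\label{entropy}

If a property does not hold overwhelmingly, then along some infinite set of
orders the designs which lack it form a family of the following kind.

\begin{ctx}\label{large}
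In this section and the next, $n$ runs through an infinite set of admissible
orders, $\Fam_n\subseteq\Des_n$ satisfies $|\Fam_n|\ge e^{-o(N)}|\Des_n|$, and
$X$ is uniformly distributed on $\Fam_n$. For $0<s<1$, the packing $Y=Y_s$ is
obtained by keeping each block of $X$ independently with probability $s$.
\end{ctx}

\begin{defn}
A candidate $b$ is \emph{free} in a packing if no cell of $b$ lies in a block. It
is \emph{degenerate} in a design if two of its cells lie in the same block.
\end{defn}

A degenerate candidate shares at least $t+1$ points with some block. So each
design has $O(Nn^{k-t-1})=O(ND/n)$ degenerate candidates.

For $b$ free in $Y$ let $\pi_Y(b)=\Pr(b\in X\mid Y)$, and put
$$\rho=\frac1{D(1-s)^{q-1}}.$$
We show that on average $\pi_Y(b)$ is close to $\rho$. The proof is the entropy
argument of Radhakrishnan \cite{Rad} and Linial and Luria \cite{LL}, with the
error term kept. By Fact~\ref{count} that term must be small.

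\begin{lemm}\label{flat}
Fix $0<\epsilon<1/4$. There are $s=s_n\in[1-2\epsilon,1-\epsilon]$ such that
$$\E\sum_{b\text{ free in }Y}|\pi_Y(b)-\rho|=o(N).$$
\end{lemm}

\begin{proof}
For a cell $T$ let $B_T$ be the block of $X$ containing it. Let $h_T(s)$ be the
conditional entropy of $B_T$ given $Y_s$, computed after conditioning on the
event $B_T\notin Y_s$.

Give the cells independent uniform times in $[0,1]$ and reveal the $B_T$ in order
of time. Suppose $T$ has time $x$, and put $s=1-(1-x)^q$. Whatever $X$ is, the
block $B_T$ is still unrevealed with probability $(1-x)^{q-1}$, and each other
block has independently been revealed with probability $s$. If $B_T$ has been
revealed, then $T$ contributes no entropy. Apply the chain rule, average over the
times, and forget everything in the conditioning except the set of revealed
blocks. This gives
\begin{equation}\label{chain}
\log|\Fam_n|\le\sum_T\int_0^1(1-x)^{q-1}h_T\bigl(1-(1-x)^q\bigr)\,dx
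=\frac1q\int_0^1\sum_Th_T(s)\,ds.
\end{equation}

In the rest of the proof, sums over $b$ run over the candidates free in $Y$. If
$T$ is not covered by $Y$, the numbers $\pi_Y(b)$ with $b\supseteq T$ form the
conditional law of $B_T$. Each $b$ has $q$ cells, so
\begin{equation}\label{sumh}
\frac1q\sum_Th_T(s)=\frac1{1-s}\,\E\sum_b\pi_Y(b)\log\frac1{\pi_Y(b)}.
\end{equation}
The blocks of $X$ which are free in $Y$ are those of $X\setminus Y$. Given $X$, a
nondegenerate candidate is free with probability $(1-s)^q$. Hence
\begin{equation}\label{masses}
\E\sum_b\pi_Y(b)=(1-s)\frac Nq,\qquad
\E\sum_b\rho\le(1-s)\frac Nq+O\Bigl(\frac N{n(1-s)^{q-1}}\Bigr).
\end{equation}
Define
$$K(s)=\E\sum_b\Bigl(\pi_Y(b)\log\frac{\pi_Y(b)}\rho-\pi_Y(b)+\rho\Bigr).$$
Since $u\log(u/v)-u+v\ge(\sqrt u-\sqrt v)^2$, we have $K(s)\ge0$. Let
$\gamma=1/\log n$. By (\ref{sumh}) and (\ref{masses}), uniformly for
$s\le1-\gamma$,
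$$\frac1q\sum_Th_T(s)\le\frac Nq\bigl(\log D+(q-1)\log(1-s)\bigr)-K(s)+o(N).$$
For $s>1-\gamma$ use $h_T(s)\le\log D$. Then (\ref{chain}) becomes
$$\log|\Fam_n|\le\frac Nq(\log D-q+1)-\int_0^{1-\gamma}K(s)\,ds+o(N).$$
By Fact~\ref{count} and Context~\ref{large} the integral is $o(N)$. So we can
choose $s\in[1-2\epsilon,1-\epsilon]$ with $K(s)=o(N)$. By the Cauchy--Schwarz
inequality and (\ref{masses}),
$$\Bigl(\E\sum_b|\pi_Y(b)-\rho|\Bigr)^2\le
K(s)\cdot\E\sum_b\bigl(\sqrt{\pi_Y(b)}+\sqrt\rho\bigr)^2=o(N^2).\qedhere$$
\end{proof}

\begin{lemm}\label{exchange}
Let $s$ be as in Lemma~\ref{flat}. Let $\psi$ be a function of a packing and a
candidate free in it, with $0\le\psi\le O(1/N)$ uniformly. Then
$$\E\sum_{b\in Y}\psi(Y\setminus\{b\},b)
=\frac s{D(1-s)^q}\,\E\sum_{b\text{ free in }Y}\psi(Y,b)+o(1).$$
\end{lemm}

\begin{proof}
Given $X$, a block $b$ is kept with probability $s$, independently of the others.
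So the left side equals
$$\frac s{1-s}\,\E\sum_{b\in X\setminus Y}\psi(Y,b)
=\frac s{1-s}\,\E\sum_{b\text{ free in }Y}\pi_Y(b)\psi(Y,b).$$
By Lemma~\ref{flat}, replacing $\pi_Y(b)$ with $\rho$ changes this by $o(1)$.
\end{proof}

\section{Constructing extensions of dimension 0}\label{dimzero}

We describe an extension of dimension $0$ and show that its multiplicities over
several bases can be prescribed simultaneously.

\begin{nota}
The letter $C$ always denotes a set of $t-2$ points; it is empty when $t=2$. In a
given packing, $R_C(v_0,v_1,v_2)$ means that the $v_i\in V_i\setminus C$ are
distinct and some block contains $C\cup\{v_0,v_1,v_2\}$. Any two of the $v_i$
form a cell with $C$. So they determine the block, and leave at most $k$
possibilities for the third point.
\end{nota}

\begin{defn}\label{closes}
Fix a packing, a set $C$, and points $x_0\in V_0$, $x_1\in V_1$ and
$w\in V_2\setminus C$.
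\begin{enumerate}
\item A \emph{path} is a triple $(z_0,z_1,z_2)$ with $R_C(x_0,z_1,z_2)$ and
$R_C(z_0,x_1,z_2)$. Its \emph{ends} are $z_0$ and $z_1$. Its \emph{blocks} are
the blocks which witness these two relations.
\item A candidate $b$ \emph{closes at $w$} if $x_0,x_1\notin b$ and there is a
path such that $z_0,z_1,w$ are distinct and $C\cup\{z_0,z_1,w\}\subseteq b$.
\end{enumerate}
\end{defn}

\begin{rem}
A path together with a closing block is a triangle whose sides pass through
$x_0$, $x_1$ and $w$. The predimension suited to designs is
$\delta(A)=|A|-(k-t)e(A)$, where $e$ counts blocks. In general position the
triangle adds three blocks and $3(k-t)$ points to $C\cup\{x_0,x_1,w\}$. So its
relative dimension is $0$.
\end{rem}

\begin{thm}\label{multiplicity}
Assume Context~\ref{large} and fix $m\ge1$. Let $(C,w_1,\dots,w_m)$ be random and
independent of $X$, with $w_1,\dots,w_m$ distinct points of $V_2\setminus C$.
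Suppose that for each $j$ the pair $(C,w_j)$ takes each value with probability
$O(n^{1-t})$. Let $x_0\in V_0$ and $x_1\in V_1$ be uniform, and independent of
each other and of everything else. Let $Z_j(X)$ be the number of blocks of $X$
which close at $w_j$. Then for all natural numbers $a_1,\dots,a_m$,
$$\liminf_n\Pr\bigl(Z_j(X)=a_j\text{ for all }j\bigr)>0.$$
\end{thm}

\noindent\emph{Proof.}
Call $C,w_1,\dots,w_m,x_0,x_1$ the \emph{roots}. Fix $0<\epsilon<1/4$, take $s$
from Lemma~\ref{flat}, and form $Y$ independently of the roots. Define $Z_j(Y)$
in the same way as $Z_j(X)$, using the paths and blocks of $Y$, and let
$Z=(Z_1,\dots,Z_m)$. A candidate is \emph{$j$-clean} in a packing if it closes at
$w_j$ there and contains no $w_i$ with $i\ne j$.

We shall compare $\Pr(Z(Y)=a)$ for neighbouring vectors $a$, as in Chen's
approach to Poisson approximation \cite{Chen}. The constants implied by $O$,
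$\Omega$ and $\Theta$ below do not depend on $\epsilon$, although the $o$ terms
may.

\begin{claim}\label{spread}
Fix a packing, a candidate $b$ and an index $j$, and let only the roots vary.
\begin{enumerate}
\item Given $C,w_1,\dots,w_m$, the probability that $b$ closes at $w_j$ is
$O(1/n)$.
\item The unconditional probability that $b$ closes at $w_j$ is $O(1/N)$.
\item If $W$ is a fixed set of at most $qk$ points, the probability that $b$
closes at $w_j$ and $W$ contains $x_0$ or $x_1$ is $O(1/(nN))$.
\end{enumerate}
\end{claim}

Given $C$, there are $O(1)$ choices of ends $z_0,z_1\in b$. For each of these and
each $x_0$ there are at most $k$ choices of $z_2$, and then at most $k$ choices
of $x_1$. The same holds with $x_0$ and $x_1$ interchanged. Thus $O(n)$ pairs
$(x_0,x_1)$ make $b$ close, and $O(1)$ of them meet $W$. This gives (1). Since
$C\cup\{w_j\}\subseteq b$ has probability $O(n^{1-t})$, it also gives (2) and
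(3).

\medskip
Summing (2) over the blocks of $X$, we get $\E\sum_jZ_j(X)\le L$ for a constant
$L>0$ independent of $\epsilon$. Clearly $Z_j(Y)\le Z_j(X)$. A block counted by
$Z_j(X)$ is also counted by $Z_j(Y)$ if it and the blocks of one witnessing path
are kept. Hence
\begin{equation}\label{thin}
\Pr\bigl(Z(Y)\ne Z(X)\bigr)\le6\epsilon L.
\end{equation}
For $i\ne j$, at most one block of $X$ contains $C\cup\{w_i,w_j\}$. So by (1),
with probability $1-o(1)$,
\begin{equation}\label{allclean}
\text{every block of $Y$ which closes at $w_j$ in $Y$ is $j$-clean.}
\end{equation}

\begin{claim}\label{intensity}
Let $F_j$ be the number of candidates which are free and $j$-clean in $Y$. Then
$F_j=O(D)$ always. There are constants $0<c_1<c_2$, independent of $\epsilon$,
such that with probability $1-o(1)$,
$$c_1\le\frac{sF_j}{D(1-s)^q}\le c_2.$$
\end{claim}

Let $\Bscr$ be the set of candidates which are $j$-clean in $X$. It contains all
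the candidates counted by $F_j$. Each point occurs in $O(1)$ paths of $X$, and
each path witnesses that at most $O(n^{k-t-1})$ candidates close at $w_j$. So
$|\Bscr|=O(D)$. Moreover,
\begin{equation}\label{pointdegree}
\text{each point outside $C\cup\{w_j\}$ lies in $O(D/n)$ members of $\Bscr$.}
\end{equation}
Indeed, the point is an end of the witnessing path in $O(n^{k-t-1})$ cases. It
can be one of the other points only if $k-t\ge2$, and that accounts for
$O(n\cdot n^{k-t-2})$ cases.

With probability $1-o(1)$, the points $x_0,x_1$ are distinct and lie outside
$C\cup\{w_1,\dots,w_m\}$. Then each $z_2\in V_2$ outside the block of $X$ through
$C\cup\{x_0,x_1\}$ extends to a path. The ends of this path differ from each
other and from $x_0$ and $x_1$, since otherwise one block would contain
$C\cup\{x_0,x_1,z_2\}$. Only $O(1)$ paths have some $w_i$ as an end, and each
pair of ends belongs to $O(1)$ paths. So there are $\Omega(n)$ pairs of ends,
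each lying in $\Omega(n^{k-t-1})$ members of $\Bscr$. Thus $|\Bscr|=\Theta(D)$.

Let $Q(b)$ be the set of blocks of $X$ which contain a cell of $b$. Call $b$
\emph{regular} if $|Q(b)|=q$ and no member of $Q(b)$ contains $x_0$ or $x_1$.
Apply Claim~\ref{spread}(2) to the degenerate candidates, and
Claim~\ref{spread}(3) with $W=\bigcup Q(b)$ to all candidates. The expected
number of irregular members of $\Bscr$ is at most
$$O(ND/n)\cdot O(1/N)+O(ND)\cdot O(1/(nN))=O(D/n).$$
So with probability $1-o(1)$ there are at most $D/\sqrt n$ of them.

Fix $X$ and roots with all these properties, so that only the choice of $Y$ is
random. For $b\in\Bscr$ let $G_b$ be the event that $b$ is free and $j$-clean in
$Y$. Every block of a path contains $x_0$ or $x_1$. So for regular $b$ no such
block is in $Q(b)$, and
$$s^2(1-s)^q\le\Pr(G_b)\le(1-s)^q.$$
The event $G_b$ is decided by the fate of $O(1)$ blocks: those in $Q(b)$, and
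those of the paths with both ends in $b\setminus(C\cup\{w_j\})$. Each of these
blocks meets $b\setminus(C\cup\{w_j\})$. By (\ref{pointdegree}), a given block
plays this role for only $O(D/n)$ members of $\Bscr$. Therefore $G_b$ is
independent of $G_{b'}$ for all but $O(D/n)$ values of $b'$, and $F_j$ has
variance $O(D^2/n)$. As $s>1/2$, its mean is $\Theta(D(1-s)^q)$ for large $n$.
Since $1-s\ge\epsilon$, Chebyshev's inequality proves the claim.

\medskip
Now fix $j$ and a vector $a$ of natural numbers, and let $e_j$ be the $j$th unit
vector. For a packing $Y'$ and a candidate $b$ free in it, put
$$\psi(Y',b)=\Pr\bigl(b\text{ is $j$-clean in }Y'\text{ and }Z(Y')=a\bigr),$$
where the probability is over the roots. By Claim~\ref{spread}(2),
$\psi=O(1/N)$, so Lemma~\ref{exchange} applies.

A $j$-clean block contains neither $x_0$ nor $x_1$. So adding or removing it does
not alter the paths, and changes $Z$ by exactly $e_j$. By (\ref{allclean}), the
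left side in Lemma~\ref{exchange} is therefore
$(a_j+1)\Pr(Z(Y)=a+e_j)+o(1)$. The right side is
$$\E\Bigl[\mathbf 1_{Z(Y)=a}\,\frac{sF_j}{D(1-s)^q}\Bigr]+o(1).$$
Write $p(a)=\Pr(Z(Y)=a)$. Claim~\ref{intensity} gives
\begin{equation}\label{recursion}
c_1p(a)-o(1)\le(a_j+1)\,p(a+e_j)\le c_2p(a)+o(1).
\end{equation}

Let $|a|=\sum a_j$ and $a!=\prod a_j!$. By Markov's inequality,
$\sum_{|a|\le2L}p(a)\ge1/2$. The upper bound in (\ref{recursion}) gives
$p(a)\le p(0)c_2^{|a|}/a!+o(1)$. Hence $p(0)\ge e^{-mc_2}/2-o(1)$. The lower
bound in (\ref{recursion}) and (\ref{thin}) now give, for every $a$,
$$\liminf_n\Pr(Z(X)=a)\ge\frac{e^{-mc_2}\,c_1^{|a|}}{2\,a!}-6\epsilon L.$$
None of $c_1,c_2,L$ depends on $\epsilon$, so the right side is positive when
$\epsilon$ is small. \qed

\section{Definable Finite Sets}\label{define}

In this section we prove Theorem~\ref{code}. One base in
Theorem~\ref{multiplicity} yields definable sets which are large but bounded
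independently of $n$. Several bases yield their subsets.

\begin{defn}
Let $\pbar$ list $C,x_0,x_1,w$. For $i=0,1$, let $S_i(\pbar)\subseteq V_i$ be the
set of points $z_i$ taken from the paths $(z_0,z_1,z_2)$ which witness that some
block of the design closes at $w$.
\end{defn}

These sets are defined by fixed formulas with parameters $\pbar$.

\begin{lemm}\label{small}
For each $M$, overwhelmingly there is a $\pbar$ with $M\le|S_i(\pbar)|\le kM$ for
$i=0,1$.
\end{lemm}

\begin{proof}
Two blocks which close at $w$ meet only in $C\cup\{w\}$. So it is enough that
exactly $M$ blocks close at $w$. If the lemma is false, the designs with no such
$\pbar$ form a family as in Context~\ref{large}. Apply
Theorem~\ref{multiplicity} with $m=1$, $a_1=M$ and $(C,w_1)$ uniform. For large
$n$ it provides such a $\pbar$ in some member of the family, a contradiction.
\end{proof}

\begin{lemm}\label{shatter}
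For $i=0,1,2$ there is a formula $\theta_i(u;\pbar)$ such that for each $M$ the
following holds overwhelmingly. Whenever $U'\subseteq U\subseteq V_i$ and
$|U|\le M$, some instance of $\theta_i$ defines a set whose intersection with $U$
is $U'$.
\end{lemm}

\begin{proof}
By symmetry let $i=0$. Let $\theta_0(u;C,y,x_0,x_1)$ say that there is a $w$ such
that $R_C(u,y,w)$ holds and some block closes at $w$, in the sense of
Definition~\ref{closes} for $C,x_0,x_1$.

Suppose that the lemma fails for $M$, so that the bad designs form a family as in
Context~\ref{large}. For each bad design record a pair $U'\subseteq U$ for which
no instance works, together with the set of all blocks meeting $U$. A point lies
in $O(n^{t-1})$ blocks, so there are only $\exp(O(n^{t-1}\log n))=e^{o(N)}$
possible records. Passing to a subfamily, we may keep Context~\ref{large} and
assume that all members of $\Fam_n$ have the same record. Passing to a
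subsequence, we may assume that $|U|\ge1$ and $|U'|$ do not depend on $n$.

Choose $(C,y)$ uniformly subject to three conditions: $y\in V_1\setminus C$; the
set $C\cup\{y\}$ misses $U$; and no block contains $C\cup\{y\}$ and two points of
$U$. For each $C$ missing $U$ this excludes $O(1)$ values of $y$, so there are
$\Theta(n^{t-1})$ choices. For each $u\in U$ there are exactly $k-t$ points $w$
with $R_C(u,y,w)$, and different $u$ give disjoint sets of points. List all these
points by a fixed rule as $w_1,\dots,w_m$, where $m=(k-t)|U|$, beginning with
those which come from $U'$.

This construction consults only blocks in the common record. So
$(C,w_1,\dots,w_m)$ is independent of $X$. Given $(C,w_j)$, there are at most
$k|U|$ possibilities for $y$. So $(C,w_j)$ takes each value with probability
$O(n^{1-t})$. Apply Theorem~\ref{multiplicity}, with $a_j=1$ if $w_j$ comes from
$U'$ and $a_j=0$ otherwise. For large $n$ we obtain a member of $\Fam_n$ in which
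an instance of $\theta_0$ cuts $U'$ out of $U$. This contradicts the choice of
the record.
\end{proof}

To pass from subsets to binary relations we attach a private point to each pair.
This can be done in every design.

\begin{lemm}\label{grid}
For each $r$ there is an $M\ge r$ with the following property. In any design, let
$u_1,\dots,u_l\in V_0\setminus C$ be distinct, with $l\le r$, and let
$S\subseteq V_1\setminus C$ have at least $M$ elements. Then there are distinct
$v_1,\dots,v_l\in S$ and points $c_{ij}\in V_2$, for $i,j\le l$, such that
$$R_C(u_{i'},v_{j'},c_{ij})\iff(i',j')=(i,j).$$
\end{lemm}

\begin{proof}
Delete from $S$ the $u_i$, and the points of each block which contains $C$ and
two of the $u_i$. At most $r+kr^2$ points are lost. For each remaining $v$ and
each $i$, choose $c_i(v)$ with $R_C(u_i,v,c_i(v))$. If
$R_C(u_{i'},v,c_i(v))$, then one block contains $C\cup\{v,u_i,u_{i'}\}$, so
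$i'=i$.

Say that $v$ \emph{excludes} $v'\ne v$ if $R_C(u_{i'},v',c_i(v))$ for some $i$
and $i'$. Each $v$ excludes at most $kr^2$ points. So the graph which joins two
remaining points when one excludes the other has average degree at most $2kr^2$.
If $M$ is large it has an independent set $\{v_1,\dots,v_l\}$. Put
$c_{ij}=c_i(v_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{code}]
Given $r$, take $M$ from Lemma~\ref{grid}. Consider a design of large order which
satisfies the conclusion of Lemma~\ref{small} for $M$, and that of
Lemma~\ref{shatter} for $\max(kM,kr^2)$ and all three $i$. These conditions hold
overwhelmingly. Let $S_0$ and $S_1$ be the sets given by Lemma~\ref{small}.

Let $\nu(x)$ be the conjunction of $x\in S_0$ and $\theta_0(x)$, with separate
parameters. Its instances include definitions of all subsets of $S_0$. This gives
the first coding condition.

For the second, let $A=\{u_1,\dots,u_l\}\subseteq V_0$ with $l\le r$. We regard
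relations on $A$ as sets of pairs of indices. Choose $C$ disjoint from
$A\cup S_1$ and apply Lemma~\ref{grid} with $S=S_1$. The set
$B=\{v_1,\dots,v_l\}$ is defined by $v\in S_1$ together with an instance of
$\theta_1$. Let $U$ consist of all $c$ such that $R_C(u_i,v_j,c)$ for some $i$
and $j$; then $|U|\le kr^2$. For a relation $E$ on $A$, choose $\pbar_E$ so that
$\theta_2(c;\pbar_E)$ cuts $\{c_{ij}:(i,j)\in E\}$ out of $U$. The formula
$$\beta_E(x,v):\quad\exists c\,\bigl(R_C(x,v,c)\wedge\theta_2(c;\pbar_E)\bigr)$$
holds of $(u_i,v_j)$ exactly when $(i,j)\in E$. Let $\Delta$ be the diagonal
relation. Then
$$\eta(x,y):\quad
\exists v\,\bigl(v\in B\wedge\beta_E(x,v)\wedge\beta_\Delta(y,v)\bigr)$$
holds of $(u_i,u_j)$ exactly when $(i,j)\in E$. Only the parameters of $\nu$ and
$\eta$ depend on $r$, $A$ and $E$.
\end{proof}

This completes the proof of Theorem~\ref{main}. It also shows how far the limit
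theories of random designs are from the stable theories of \cite{BS}.

\begin{cor}
Let $T$ be a complete theory containing every sentence whose probability in the
uniformly random design tends to $1$. Then $T$ has the finite cover property and
the strict order property, and $T$ is undecidable.
\end{cor}

\begin{proof}
Being $r$-coding is a first order property, so the models of $T$ have it for all
$r$. The instances of $\nu$ define finite sets of every size, which gives the
finite cover property. The instances of $\eta$ order these sets linearly, which
gives the strict order property. Finally, in the notation of
Section~\ref{coding}, $\{\chi:\chi^*\in T\}$ separates the finitely satisfiable
sentences from the unsatisfiable ones.
\end{proof}

\begin{concl}
The nonconvergent sentence is obtained by diagonalization, and we have no useful
bound on its length or on the gaps between the orders at which its probability is
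near $0$ or near $1$. Better bounds would require a version of
Theorem~\ref{multiplicity} in which $m$ and the $a_j$ grow with $n$. We also do
not know how few quantifier alternations suffice. In particular, our argument
does not decide whether every existential sentence has a limiting probability.
\end{concl}

\end{document}
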